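# A Sharp Threshold for High-Dimensional Logistic Regression with Rare Events

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rare events data often have as many covariates as events, or more. We determine how many negative instances logistic regression then needs. Let $N_1$ and $N_0$ be the numbers of positive and negative instances, $p$ the dimension, and $D$ the Kullback–Leibler divergence between the classes. We prove a sharp transition at
$$\log(N_0/N_1)=D+p/(2N_1).$$
With fewer negative instances, the classes are separable and the maximum likelihood estimator (MLE) does not exist. With more, the slope estimator has the classical efficient linear expansion, and uncorrected Wald intervals are valid for almost all coefficients. This holds even if $p/N_1\to\infty$. No sparsity is assumed, and the covariates may be dependent, skewed or discrete. We deduce how many computers the RANDOM and COPY strategies for distributed estimation can use. We also find the exact efficiency of the best test of one coefficient in the presence of Gaussian confounders. It falls to zero across the same threshold, so in that problem no other method avoids the requirement.

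## 1. INTRODUCTION

Rare events data usually come with many covariates. Click prediction uses long feature vectors, and studies of rare diseases adjust for many exposures. Object detection is a third example. The traffic sign data of Li, Zhu and Wang (2023) contain 2,364,000 instances and 512 features, but only about 5,300 instances are positive. When these data are split at random over 50 computers, each computer has roughly five features per positive instance. A common rule of thumb asks for ten positive instances per feature (Peduzzi et al., 1996).

The central question for such data is how many negative instances are needed. The answer governs both under-sampling and distributed computing. For fixed dimension it is known. Owen (2007) showed that, with infinitely many negative instances, the fitted slope tilts the negative class to the mean of the positive instances. Goldman and Zhang (2022) found the next term of this limit. Wang (2020) proved that under-sampling loses nothing if the ratio of negative to positive instances diverges, however slowly. Wang, Zhang and Wang (2021) optimized the sampling probabilities, and Li, Zhu and Wang (2023) built efficient distributed estimators. Wang et al. (2026) allow a diverging dimension for sparse models with a penalty. Park (2026) proposes a special estimator for $N_1<p$. These works do not describe the MLE of a dense model with $p\gtrsim N_1\to\infty$.

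A second line of work takes $p$ proportional to the total sample size, with fixed class proportions. For Gaussian covariates, Candès and Sur (2020) located the threshold for existence of the MLE. Sur and Candès (2019) and Zhao, Sur and Candès (2022) showed that, where it exists, the MLE is inflated and its classical standard errors are wrong. Montanari et al. (2023) proved universality results for max-margin classifiers. Lyu, Zhou and Zhong (2025) analyzed overfitting for imbalanced Gaussian mixtures. For Gaussian data, the leading order of our threshold can be guessed by sending the class proportion to zero in such formulas. Its constant 2 also appears in the sparse perceptron capacity of Gardner (1988) and the weak threshold of Donoho and Tanner (2009). The factor $e^D$ is familiar from importance sampling (Chatterjee and Diaconis, 2018). These results do not give the behavior of the MLE when the event rate vanishes as the sample grows.

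Two difficulties arise in that regime. The first is that the MLE is inconsistent in Euclidean norm, so we cannot expand the likelihood at the true parameter. The second is that Gaussian comparison inequalities do not apply to general covariates. We expand at a random point instead. We then show that the corresponding random tilt of the positive class has the same first two moments as a translation, up to a small error in operator norm.

We make four contributions. First, we prove the sharp threshold and the linear expansion of the MLE above it (Theorem 1). Second, we show that ordinary Wald inference is valid there, so the Sur–Candès inflation disappears (Theorem 2). Third, we find the critical numbers of computers for the RANDOM and COPY strategies (Theorem 3). Last, we derive an exact efficiency bound over all tests (Theorem 4). It extends to high dimensions the rule that $r$ controls per case give efficiency $r/(r+1)$ (Ury, 1975).

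Section 2 describes the model and the estimators. Section 3 states the theorems, Section 4 gives examples, and Section 5 discusses what remains open. The proofs are in the Appendix.

## 2. LOGISTIC REGRESSION WITH RARE EVENTS DATA

### *2.1. Model Setup*

Let $(X_i,Y_i)\in\mathbb R^p\times\{0,1\}$, $1\le i\le N$, be independent copies of $(X,Y)$ with
$$P(Y=1\mid X)=\sigma(\alpha^*+X^\top\beta^*),\qquad \sigma(t)=1/(1+e^{-t}).$$
The dimension, the parameters and the law of $X$ may depend on $N$. We condition on the labels and write $m=N_1$ and $n=N_0$. The data are then two independent samples, so case-control and under-sampled data are covered too.

Let $\mu$ and $\Sigma\succ0$ be the mean and covariance of $X$ given $Y=1$. Let $P_y$ be the law of $\Sigma^{-1/2}(X-\mu)$ given $Y=y$. By Bayes' rule,
$$\frac{dP_1}{dP_0}(u)=\exp(D+b^\top u),\qquad b=\Sigma^{1/2}\beta^*,\qquad D=\mathrm{KL}(P_1\|P_0).$$
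For Gaussian classes, $D=\|b\|^2/2$. Define
$$L=\log(n/m),\qquad \kappa=p/m,\qquad \Delta=L-D-\kappa/2,\qquad \tau=(\kappa+\|b\|^2)^{1/2}.$$

Let $B\ge1$ be a constant. Let $\epsilon_N\in(0,1)$ satisfy $L^J\epsilon_N\to0$ for every fixed $J$. We use four conditions.

- **(C1)** If $U\sim P_0$ or $U\sim P_1$, then $E\exp\{|a^\top(U-EU)|/B\}\le2$ for all unit vectors $a$.
- **(C2)** If $U,U'\sim P_1$ are independent, then $E(U^\top U')^4\le(3+\epsilon_N)p^2$.
- **(C3)** The shell $G=\{u:|\|u\|^2/p-1|\le\epsilon_N\}$ satisfies $P_0(G^c)+P_1(G^c)=o(1/N)$.
- **(C4)** $L\to\infty$, $\log L=o(\log m)$, $\liminf\kappa>0$, and $\kappa+D+\|b\|=O(L)$.

Condition (C1) asks for exponential tails. Condition (C2) says that the inner product of two positive instances has approximately Gaussian kurtosis. Condition (C3) says that the instances have nearly equal leverage. Condition (C4) specifies rare events with a bounded, possibly vanishing, number of events per variable. It allows $n/m$ to grow arbitrarily slowly or faster than any power of $m$, and it allows $\epsilon_N=p^{-c}$ for any $c>0$. Section 4 verifies (C1)–(C3) for log-concave covariates and for independent coordinates.

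### *2.2. Related Methods*

For $\theta=(\alpha,\beta^\top)^\top$ and a weight $\omega\ge1$, put $p_i=\sigma(\alpha+X_i^\top\beta)$ and
$$\mathcal L_\omega(\theta)=\sum_{i=1}^N\big\{Y_i\log p_i+\omega(1-Y_i)\log(1-p_i)\big\}.$$
On the full data, $\omega=1$ gives the global MLE (GMLE). Suppose instead that a fraction $1/K$ of the negative instances is retained. Then $\omega=1$ gives the under-sampled (US) estimator and $\omega=K$ gives the inverse probability weighted (IPW) estimator. In this case $n$ counts the retained negative instances.

For fixed $p$, the efficient asymptotic covariance of the slope is $\Sigma^{-1}/m$ (Wang, 2020). This is the covariance of the infeasible linear estimator
$$\widetilde\beta=\beta^*+\Sigma^{-1}(\bar X_+-\mu),$$
where $\bar X_+$ is the mean of the positive instances. We use $\widetilde\beta$ as the benchmark.

## 3. HIGH-DIMENSIONAL LOGISTIC REGRESSION

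### *3.1. The Threshold and the Linear Expansion*

Our main result covers the GMLE, US and IPW estimators together.

**Theorem 1.** *Assume (C1)–(C4), and let $\omega=\omega_N\ge1$ be arbitrary.*

*(a) If $\Delta/(\tau\log L)\to-\infty$, then with probability tending to one a hyperplane strictly separates the two classes, and $\mathcal L_\omega$ has no maximizer.*

*(b) If $\Delta/(\tau\log L)\to+\infty$, then with probability tending to one $\mathcal L_\omega$ has a unique maximizer $(\widehat\alpha,\widehat\beta)$. For every fixed $J$,*
$$\|\Sigma^{1/2}(\widehat\beta-\widetilde\beta)\|=o_p(L^{-J}),\qquad \widehat\alpha+\mu^\top\widehat\beta+\log\omega=D-L-\kappa/2+o_p(L^{-J}).$$

If $\|b\|^2=O(L)$, the theorem leaves open only a window of order $\sqrt L\log L$ for $\Delta$. If also $\limsup D/L<1$, the critical dimension is
$$p=\{2+o(1)\}\,N_1\{\log(N_0/N_1)-D\}.$$

The remainder in (b) tends to zero in norm, although $\|\Sigma^{1/2}(\widetilde\beta-\beta^*)\|^2=\kappa+o_p(1)$ may diverge. Thus, outside the window, the slope estimator either does not exist or is equivalent to the benchmark. The remaining first-order effect of the dimension is a shift of $-p/(2N_1)$ in the fitted log odds.

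The theorem also changes the advice on under-sampling. A diverging ratio of negative to positive instances is no longer sufficient. The logarithm of that ratio must exceed $D+p/(2N_1)$. Once it does so by more than the window, the US and IPW slopes are both equivalent to the benchmark.

### *3.2. Wald Inference*

Let $\widehat s_j^{\,2}$ be the diagonal entry of $\{-\ddot{\mathcal L}_\omega(\widehat\theta)\}^{-1}$ that belongs to $\beta_j$. Put $Z_j=(\widehat\beta_j-\beta_j^*)/\widehat s_j$, and set $Z_j=0$ if the estimator is undefined. Let $\Phi$ be the standard normal distribution function.

**Theorem 2.** *Assume the conditions of Theorem 1(b). If $\Sigma$ has bounded condition number, then*
$$\frac1p\sum_{j=1}^p\Big|\frac{m\widehat s_j^{\,2}}{(\Sigma^{-1})_{jj}}-1\Big|\to_p0,\qquad \frac1p\sum_{j=1}^p\sup_x|P(Z_j\le x)-\Phi(x)|\to0.$$
*If the classes are Gaussian, then for arbitrary $\Sigma$ we have $Z_j\to_dN(0,1)$ uniformly over all $j$ with $\beta_j^*=0$.*

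Hence the usual intervals have the nominal coverage and the efficient length for all but $o(p)$ coefficients. This remains true when the number of events per variable tends to zero.

### *3.3. Distributed Estimation with the RANDOM and COPY Strategies*

Li, Zhu and Wang (2023) considered two ways of placing the data on $K$ computers. The RANDOM strategy splits both classes. The COPY strategy splits the negative instances and gives every computer all the positive ones. We take the shares to be equal, assuming that $K$ divides the sizes of the classes that are split. With $L,\kappa,\Delta$ computed from the full data, define
$$K_{\rm R}=2(L-D)/\kappa,\qquad K_{\rm C}=e^{\Delta}.$$
Call a slope estimator $\widehat\beta$ *equivalent to the GMLE* if $\|\Sigma^{1/2}(\widehat\beta-\widehat\beta_{\rm GMLE})\|=o_p(L^{-J})$ for every $J$.

**Theorem 3.** *Assume (C1)–(C4), $\|b\|^2=O(L)$ and $\Delta/L\to\varrho\in(0,1]$. Fix $\varepsilon\in(0,1)$. The existence claims below hold with probability tending to one.*

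*(a) Use the RANDOM strategy. If $K\le(1-\varepsilon)K_{\rm R}$, all local MLEs exist and their averaged slope is equivalent to the GMLE. If $K\ge(1+\varepsilon)K_{\rm R}$, the MLE on any given computer does not exist.*

*(b) Use the COPY strategy with the US or IPW objective. If $K\le K_{\rm C}^{1-\varepsilon}$, the estimator on any given computer exists and its slope is already equivalent to the GMLE. If $\varrho<1$ and $K\ge K_{\rm C}^{1+\varepsilon}$, it does not exist.*

The RANDOM strategy therefore supports at most $O(\log(N_0/N_1))$ computers, while the COPY strategy supports a power of $N_0/N_1$.

### *3.4. An Efficiency Bound for All Methods*

Penalized estimators exist even for separable data, so the threshold might seem to be a defect of the MLE alone. We now show that it also limits all methods for testing one prespecified coefficient.

Let $X=(A,W)$ consist of a scalar exposure and confounders $W\in\mathbb R^p$, with slopes $(\vartheta,\beta)$. Among negative instances, let
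$$W\sim N(0,I_p),\qquad A\mid W\sim N(g(W),1).$$
The unknown function $g$ lies in the class $\mathcal G$ of 1-Lipschitz functions bounded in absolute value by one. The positive class is the tilt of this law by $\exp(\vartheta A+\beta^\top W)$.

Fix $R>0$ and $\gamma\in(0,1/2)$, and let $z_\gamma=\Phi^{-1}(1-\gamma)$. A sequence of tests $\phi_N$ of $\vartheta=0$ is *valid* if
$$\limsup_N\ \sup_{\|\beta\|\le R,\ g\in\mathcal G}E_{0,\beta,g}\,\phi_N\le\gamma.$$
For $\xi\sim N(0,1)$, define
$$e(r,v)=E\,\sigma\big(\log r-v/2+\sqrt v\,\xi\big).$$

**Theorem 4.** *Let $n/m\to r\in(0,\infty)$ and $p/m\to\kappa\in(0,\infty)$. For every $t>0$, every valid sequence of tests satisfies*
$$\limsup_N\ \inf_{\|\beta\|\le R}E_{t/\sqrt m,\,\beta,\,0}\,\phi_N\le\Phi\Big(t\sqrt{e(r,R^2+\kappa)}-z_\gamma\Big).$$
*Equality is attained by the valid test that rejects when*
$$\frac{\sum_iA_i\{Y_i-\pi(W_i)\}}{\big[\sum_iA_i^2\{Y_i-\pi(W_i)\}^2\big]^{1/2}}>z_\gamma,\qquad \pi=\frac{mf_1}{mf_1+nf_0}.$$
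*Here $f_0$ and $f_1$ are the densities of $N(0,I_p)$ and $N(\bar W,(1-1/m)I_p)$, and $\bar W$ is the mean of $W$ over the positive instances.*

If $g=0$ were known, the best power would be $\Phi(t-z_\gamma)$. Thus $e(r,R^2+\kappa)$ is the exact efficiency available from $r$ negative instances per positive instance. Note that $e(r,0)=r/(r+1)$. The $p$ unknown confounder coefficients cost exactly as much as adding $p/N_1$ to the squared signal strength.

At $\|\beta\|=R$, the efficiency equals $E\sigma(\Delta+\tau\xi)$, with the limiting values of the same $\Delta$ and $\tau$ as in Theorem 1. For $\tau$ bounded away from zero, it tends to one as $\Delta/\tau\to\infty$ and to zero as $\Delta/\tau\to-\infty$. The upper bound on power also holds in every larger model. The optimal test has the form of the conditional score of Stefanski and Carroll (1987), with estimation error in the role of measurement error.

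## 4. EXAMPLES

**Proposition 1.** *Assume (C4). Then (C1)–(C3) hold with $\epsilon_N=p^{-1/4}$ in each of the following cases.*

*(i) $X$ has a log-concave density in each class, and $\mathrm{cov}(X\mid Y=0)\preceq C\Sigma$ for a constant $C$.*

*(ii) After an invertible affine map, the coordinates of $X$ are independent within each class, have variance one in the positive class, and have uniformly bounded sub-Gaussian norms about their means in both classes.*

Since $\sigma$ is log-concave, a log-concave marginal density gives log-concave class densities. Case (i) requires no independence or symmetry. Case (ii) includes binary features.

For a numerical illustration, take $N_1=N^{0.55}$, the rate in the simulations of Li, Zhu and Wang (2023), and let $D$ and $\|b\|$ be bounded. Then $L\sim0.45\log N$, and the critical dimension is asymptotic to $0.9N_1\log N$. If $p=N_1$, then $K_{\rm R}\sim0.9\log N$, whereas $K_{\rm C}$ is of order $N^{0.45}$.

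Condition (C1) alone does not imply the threshold. Take $\beta^*=0$ and two equally likely strata. Give the strata separate Gaussian covariates, about $p/4$ and $3p/4$ in number, and include the stratum indicator. The fit splits into two logistic regressions. By Theorem 1(a), the larger one has no MLE when $p=cmL$ with $c>4/3$, which includes values of $c$ below 2.

## 5. CONCLUDING REMARKS

On the logarithmic scale, logistic regression with rare events needs $\exp\{D+p/(2N_1)\}$ negative instances per positive instance. Above this level the classical theory of the slope holds, and below it the MLE does not exist.

Three questions remain. First, we have not described the MLE inside the critical window. Second, for non-Gaussian covariates Theorem 2 may fail for $o(p)$ coefficients, and inference on every coefficient may need a bias correction. Third, Theorem 4 takes the sample size to infinity with $r$ fixed, and its optimal test uses the known law of the confounders. We have not shown that the bound is attained when that law is unknown.

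## APPENDIX

Below, $C$ and $c$ are positive constants that may change from line to line. In A.1–A.3, let $U_1,\dots,U_m\sim P_1$ and $V_1,\dots,V_n\sim P_0$ be the standardized instances. Write
$$\tilde u=\binom1u,\qquad \delta=\frac1m\sum_{i=1}^mU_i,\qquad M=\begin{pmatrix}1&\delta^\top\\ \delta&I+\delta\delta^\top\end{pmatrix}.$$
Let $\mathcal E$ be the event that all instances lie in $G$. By (C3), $P(\mathcal E)\to1$.

A sequence $\zeta_N$ is *negligible* if $P(|\zeta_N|>L^{-J})=o(L^{-J})$ for every $J$. For vectors we use the Euclidean norm, and for matrices the operator norm. By Markov's inequality, it suffices that some moment of $|\zeta_N|$ be negligible. Negligibility is preserved by finite sums, positive powers, and multiplication by powers of $L$. By (C4), $m^{-c}$ is negligible. Since $E(\|\delta\|^2-\kappa)^2\le C(p^2/m^3+p/m^2)$, the difference $\|\delta\|^2-\kappa$ is negligible.

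### *A.1. Random Tilts*

Define the random weight
$$w(u)=1_G(u)\exp(\delta^\top u-\kappa/2).$$
It resembles the weight in the stochastic localization of Eldan (2013), with a sample mean in place of Brownian motion.

**Lemma 1.** *Suppose $\varphi(t)=1+a_1t+a_2t^2+O(|t|^3e^{2|t|})$ on $\mathbb R$, with bounded coefficients and a bounded implied constant. Then, uniformly in $u\in G$,*
$$\{E\varphi(U_1^\top u/m)\}^m=\exp(a_2\kappa+\zeta_N)$$
*with $\zeta_N$ negligible. The same holds with exponent $m-1$.*

*Proof.* By (C1) and $\sqrt p/m\to0$, the expectation equals $1+a_2\|u\|^2/m^2+O(p^{3/2}/m^3)$. Take logarithms. The errors $\kappa\epsilon_N$, $\kappa^{3/2}m^{-1/2}$ and $(\kappa+\kappa^2)/m$ are negligible. ∎

In particular,
$$E\int w\,dP_1\le C,\qquad E\int w^2dP_1\le Ce^\kappa.\tag{A.1}$$

**Lemma 2.** *Let $f$ be a random function such that $E\int|f|\,dP_1$ is negligible and $E\int f^2dP_1\le e^{CL}$. Then $\int f\,\tilde u\tilde u^\top dP_1$ is negligible.*

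*Proof.* For a unit vector $h$, split the integral according to whether $|h^\top\tilde u|\le L^2$. By Cauchy–Schwarz and (C1),
$$\int|f|(h^\top\tilde u)^2dP_1\le L^4\int|f|\,dP_1+Ce^{-cL^2}\Big(\int f^2dP_1\Big)^{1/2}.$$
The right side is negligible and does not depend on $h$. ∎

The next lemma is the main step.

**Lemma 3.** *Under (C1)–(C4), $\int w\,\tilde u\tilde u^\top dP_1-M$ is negligible.*

*Proof.* **Step 1: cumulants.** For $U\sim P_1$, define the third and fourth cumulant tensors $T$ and $\Gamma$ by
$$T(a)=E\{(a^\top U)UU^\top\},$$
$$E\{(a^\top U)(a'^\top U)UU^\top\}=(a^\top a')I+aa'^\top+a'a^\top+\Gamma(a,a').$$
The quantity $E(U^\top U')^4$ is the squared Frobenius norm of the fourth moment tensor. The Gaussian part of that tensor has squared norm $3p^2+6p$. Its inner product with $\Gamma$ is $3(\mathrm{var}\|U\|^2-2p)$. Hence
$$E(U^\top U')^4=3p^2-6p+\|\Gamma\|_F^2+6\,\mathrm{var}\|U\|^2.\tag{A.2}$$
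By (C2), $\|\Gamma\|_F^2\le\epsilon_Np^2+6p$. So $\|\Gamma\|_F^2/m^2$ is negligible.

Let $S=E\,T(U)^2$. By symmetry of the tensor $T$, we have $a^\top Sa=\|T(a)\|_F^2$. Let $a_j$ be orthonormal eigenvectors of $S$ with positive eigenvalues $s_j$. The matrices $A_j=T(a_j)/\sqrt{s_j}$ are orthonormal, and $\mathrm{cov}(a_j^\top U,U^\top A_jU)=\sqrt{s_j}$. Therefore
$$s_j\le\mathrm{var}(U^\top A_jU)=2+\langle\Gamma,A_j\otimes A_j\rangle.$$
Bessel's inequality gives $\mathrm{tr}\,S^2\le8p+2\|\Gamma\|_F^2$. Thus $\mathrm{tr}\,S^2/m^2$ is negligible, and $\|T\|_F^2=\mathrm{tr}\,S\le Cp^{3/2}$.

**Step 2: replacing the exponential by a product.** Put $t_i=U_i^\top u/m$. Let $\Pi_k(u)$ be the $k$th elementary symmetric polynomial in $t_1,\dots,t_m$. Independence gives
$$E\,\Pi_k(u)\Pi_l(u')=1_{\{k=l\}}\binom mk\Big(\frac{u^\top u'}{m^2}\Big)^k.\tag{A.3}$$
Define
$$w^*=1+\Pi_1+\Pi_2+1_G\sum_{k\ge3}\Pi_k.$$
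On $G$ we have $w^*=\prod_i(1+t_i)$. Apply Lemma 1 to the functions $|1+t|$, $e^t$ and $|1+t|^{1/2}e^{t/2}$. Their coefficients $a_2$ are $0$, $1/2$ and $1/4$. It follows that, uniformly on $G$, each of $E|w^*|$, $Ew$ and $E\sqrt{|w^*|w}$ differs negligibly from one.

Hence $E(\sqrt{|w^*|}-\sqrt w)^2$ is negligible. By Cauchy–Schwarz, so is $E\big||w^*|-w\big|$. Since $Ew^*=1$, the quantity $E(|w^*|-w^*)$ is also negligible. Outside $G$ we have $w=0$, and (A.3) gives
$$E\int_{G^c}|w^*|\,dP_1\le C(1+\kappa)P_1(G^c)^{1/2}.$$
Thus $E\int|w-w^*|\,dP_1$ is negligible. By (A.1) and (A.3), $E\int(w-w^*)^2dP_1\le e^{CL}$. Lemma 2 allows us to replace $w$ by $w^*$.

**Step 3: degrees three and higher.** For $u\in G$, condition (C1) gives $E|u^\top U|^j\le2\,j!\,(B\sqrt{2p})^j$. By (A.3),
$$
\begin{aligned}
E\Big\|\sum_{k\ge3}\int_G\Pi_k\,\tilde u\tilde u^\top dP_1\Big\|_F^2
&\le\sum_{k\ge3}\frac1{k!\,m^k}\iint_{G\times G}|u^\top u'|^k(1+u^\top u')^2\,dP_1dP_1\\
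&\le Cp\sum_{k\ge3}k^2\Big(\frac{B\sqrt{2p}}m\Big)^k\le C\kappa^{5/2}m^{-1/2}.
\end{aligned}
$$
This is negligible.

**Step 4: degrees zero and one.** We have
$$\int(1+\Pi_1)\tilde u\tilde u^\top dP_1=\begin{pmatrix}1&\delta^\top\\ \delta&I+T(\delta)\end{pmatrix}.$$
The symmetric matrices $T(U_i)$ are independent and centered. Expand the fourth power of their sum, and use $\mathrm{tr}(AA'AA')\le\mathrm{tr}(A^2A'^2)$ for symmetric matrices. This gives
$$E\,\mathrm{tr}\,T(\delta)^4\le m^{-3}E\,\mathrm{tr}\,T(U)^4+3m^{-2}\,\mathrm{tr}\,S^2.$$
By (C1), $\|T(a)\|_{\rm op}\le C\|a\|$, and linear forms have bounded fourth moments. Hence
$$E\,\mathrm{tr}\,T(U)^4\le CE(\|U\|^2\,U^\top SU)\le Cp\,\mathrm{tr}\,S\le Cp^{5/2}.$$
So $T(\delta)$ is negligible.

**Step 5: degree two.** The matrix $\int\Pi_2\,\tilde u\tilde u^\top dP_1$ equals
$$\frac1{m^2}\sum_{i<j}\begin{pmatrix}U_i^\top U_j&\{T(U_i)U_j\}^\top\\ T(U_i)U_j&(U_i^\top U_j)I+U_iU_j^\top+U_jU_i^\top+\Gamma(U_i,U_j)\end{pmatrix}.$$
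Terms from different pairs are uncorrelated. So the normalized sums of $U_i^\top U_j$, $T(U_i)U_j$ and $\Gamma(U_i,U_j)$ have mean squared norms at most $p/m^2$, $\|T\|_F^2/m^2$ and $\|\Gamma\|_F^2/m^2$. All three are negligible.

What remains is $\delta\delta^\top-m^{-2}\sum_iU_iU_i^\top$ in the lower right block. Its second part has mean squared Frobenius norm at most $Cp^2/m^3+p/m^2$, which is negligible. Adding Steps 3–5 proves the lemma. ∎

### *A.2. Proof of Theorem 1*

**Step 1: a common affine function.** Both parts of the proof use
$$\eta(u)=-L+D+(b+\delta)^\top u-\kappa/2=-\Delta-\kappa+(b+\delta)^\top u.$$
This function depends on the data only through the positive instances, and
$$(n/m)\,1_G\,e^{\eta}\,dP_0=w\,dP_1.\tag{A.4}$$
Put $\lambda=1/\{B(1+\tau)\}$. Then $\lambda\le1$, $\lambda^2\kappa\le1$, $1/\lambda=O(L)$ and $Ee^{\lambda|b^\top U_1|}\le2$. Since $\tau$ is bounded away from zero, $e^{-\lambda|\Delta|/2}$ is negligible in both parts of the theorem.

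If $U_i\in G$, then
$$\eta(U_i)=-\Delta+b^\top U_i+m^{-1}\sum_{l\ne i}U_l^\top U_i+O(\kappa\epsilon_N).$$
Conditioning on $U_i$ and applying Lemma 1 gives
$$E\{1_G(U_i)e^{\pm\lambda\eta(U_i)}\}\le Ce^{\mp\lambda\Delta}.\tag{A.5}$$
Lemma 1 also gives
$$E\int we^{\lambda\eta}dP_1\le C\exp\{(1+\lambda)^2\kappa/2-\kappa/2-\lambda\kappa-\lambda\Delta\}\le Ce^{-\lambda\Delta}.\tag{A.6}$$

**Step 2: the objective function.** We prove (b) in Steps 2–4. Let $\psi(t)=\omega\log(1+e^t/\omega)$. Parametrize $\alpha+x^\top\beta+\log\omega$ as $\eta_h(u)=\eta(u)+h^\top\tilde u$, where $h\in\mathbb R^{p+1}$. Up to an additive constant, $-\mathcal L_\omega/m$ is the convex function
$$F(h)=\frac1m\sum_{i=1}^m\Big\{-\eta_h(U_i)+\frac{\psi(\eta_h(U_i))}\omega\Big\}+\frac1m\sum_{j=1}^n\psi(\eta_h(V_j)).$$
We have $0\le\psi(t)\le e^t$, $\psi''=\psi'(1-\psi'/\omega)$ and $|\psi'''|\le\psi''$. As in Bach (2010), the last inequality gives $\psi''(t+s)\ge e^{-|s|}\psi''(t)$. For $t\le0$ we also have $\psi''(t)\ge\psi'(t)/2$. Integrating twice yields
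$$\psi(t+s)-\psi(t)\ge\psi'(t)\{s+\min(s^2,1)/6\},\qquad t\le0.\tag{A.7}$$

Define
$$q(u)=\psi'(\eta(u))\,1\{u\in G,\ \eta(u)\le0\},\qquad q_j=q(V_j),$$
$$Q(h)=\frac1m\sum_jq_j\min\{(h^\top\tilde V_j)^2,1\}.$$
Apply (A.7) to the negative instances with $\eta(V_j)\le0$, and use $\psi\ge0$ for all other instances. On $\mathcal E$ this gives
$$F(h)-F(0)\ge h^\top\Big(\frac1m\sum_jq_j\tilde V_j-\tilde\delta\Big)+\frac{Q(h)}6-\zeta_1-\zeta_2,\tag{A.8}$$
where
$$\zeta_1=\frac1m\sum_i1_G(U_i)\log(1+e^{\eta(U_i)}),\qquad \zeta_2=\frac1m\sum_j1_G(V_j)e^{\eta(V_j)}1\{\eta(V_j)>0\}.$$

**Step 3: the terms in (A.8).** Since $\log(1+x)\le x^\lambda/\lambda$, the bound (A.5) shows that $\zeta_1$ is negligible. By (A.4), (A.6) and $\min(1,e^\eta)\le e^{\lambda\eta}$,
$$E\zeta_2+E\frac1m\sum_jq_j^2\le Ce^{-\lambda\Delta}.\tag{A.9}$$

Put $w'=wqe^{-\eta}$, so that $(n/m)q\,dP_0=w'dP_1$. Then $0\le w-w'\le w\min(1,e^\eta)$. By (A.1), (A.6) and Lemmas 2 and 3, the matrix $\int w'\tilde u\tilde u^\top dP_1-M$ is negligible.

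Condition on the positive instances. The mean of $m^{-1}\sum_jq_j\tilde V_j$ is the first column of $\int w'\tilde u\tilde u^\top dP_1$. The first column of $M$ is $\tilde\delta$. By (A.9), the expected squared deviation from the conditional mean is at most
$$\frac{1+2p}{m^2}E\sum_jq_j^2\le C\kappa e^{-\lambda\Delta}.\tag{A.10}$$
Hence $m^{-1}\sum_jq_j\tilde V_j-\tilde\delta$ is negligible.

For $q_j>0$, the map $t\mapsto q_j\min(t^2/q_j^2,1)$ is 2-Lipschitz and vanishes at zero. Apply symmetrization and the contraction inequality (Ledoux and Talagrand, 1991, Theorem 4.12), with independent random signs $\varsigma_j$. We obtain
$$E\sup_{\|h\|\le1}\big|Q(h)-E\{Q(h)\mid U_1,\dots,U_m\}\big|\le\frac CmE\Big\|\sum_j\varsigma_jq_j\tilde V_j\Big\|.$$
This is negligible by (A.10).

For $\|h\|\le L^{-2}$, the conditional mean of $Q(h)$ differs from $\int w'(h^\top\tilde u)^2dP_1$ by at most $Ce^{-cL^2}(\int w^2dP_1)^{1/2}$, as in Lemma 2. We conclude that
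$$\sup_{\|h\|\le L^{-2}}|Q(h)-h^\top Mh|\quad\text{is negligible.}\tag{A.11}$$

**Step 4: proof of (b).** For $h=(h_0,h_1^\top)^\top$,
$$h^\top Mh=(h_0+\delta^\top h_1)^2+\|h_1\|^2\ge\frac{\|h\|^2}{2+2\|\delta\|^2}.\tag{A.12}$$
Outside an event of negligible probability, $\|\delta\|^2\le CL$. On $\mathcal E$ and outside that event, (A.8) and Step 3 give
$$F(h)-F(0)\ge c\|h\|^2/L-\zeta\qquad\text{for all }\|h\|\le L^{-2},$$
where $\zeta$ is negligible.

Fix $J\ge2$. On $\mathcal E$, outside an event of negligible probability, we have $F(h)>F(0)$ and $Q(h)>0$ on the whole sphere $\|h\|=L^{-J}$. By convexity, $F$ has a global minimizer $\widehat h$ inside this sphere. Positivity of $Q$ shows that the $\tilde V_j$ span $\mathbb R^{p+1}$. So $F$ is strictly convex and the minimizer is unique. Finally,
$$\Sigma^{1/2}\widehat\beta=b+\delta+\widehat h_1=\Sigma^{1/2}\widetilde\beta+\widehat h_1,\qquad \widehat\alpha+\mu^\top\widehat\beta+\log\omega=\eta(0)+\widehat h_0.$$
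Since $J$ is arbitrary, (b) follows.

**Step 5: near separation.** We now prove (a), so $\Delta<0$. List all instances as $u_1,\dots,u_N$, with labels $y_i=2Y_i-1$. Put
$$f=\eta+\Delta/2,\qquad s_i=\{1-y_if(u_i)\}_+.$$
For negative instances, $s_i^2\le Ce^{f(u_i)}$. For positive instances, $s_i^2\le C\lambda^{-2}e^{-\lambda f(u_i)}$. By (A.1), (A.4) and (A.5),
$$E\big(1_{\mathcal E}\|s\|^2/m\big)\le Ce^{\Delta/2}+C\lambda^{-2}e^{\lambda\Delta/2},\tag{A.13}$$
which is negligible.

**Step 6: restricted isometry.** We use the following case of Theorem 3.3 of Adamczak et al. (2011).

> Let $u_1,\dots,u_N\in\mathbb R^p$ be independent and centered, with $E\exp(|a^\top u_i|/\Psi)\le2$ for all unit $a$. Let $1\le k\le\min(N,p)$ and $\ell=\log\{eN/(k\sqrt{k/p})\}$. With probability at least $1-Ce^{-c\ell\sqrt k}-2P(\max_i|\|u_i\|^2/p-1|\ge1/4)$, every $z$ with at most $k$ nonzero entries satisfies
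> $$\Big|\,p^{-1}\Big\|\sum_iz_iu_i\Big\|^2-\|z\|^2\Big|\le\{C(\Psi+2)^2\ell\sqrt{k/p}+1/4\}\|z\|^2.$$

Multiplying our instances by independent random signs centers them and does not affect the conclusion. To bound $\Psi$, apply the entropy inequality $\int\varphi\,dP_1\le D+\log\int e^\varphi dP_0$ to $\varphi(u)=a^\top(u-EV_1)/B$. This gives
$$\|EV_1\|\le B(D+\log2).\tag{A.14}$$
Hence $\Psi=O(L)$. Take $k=\lfloor p/L^8\rfloor$. Then $k\to\infty$ and $\ell=O(L)$, so the factor in braces is eventually below $1/2$.

On the resulting event, suppose that $\sum_iz_iu_i=0$. Order the entries of $z$ by decreasing magnitude, and split $z$ into blocks $z^{(0)},z^{(1)},\dots$ of size $k$, as is usual in compressed sensing. Then $\sum_{l\ge1}\|z^{(l)}\|\le\|z\|_1/\sqrt k$. The isometry bound gives $\|z^{(0)}\|\le\sqrt3\sum_{l\ge1}\|z^{(l)}\|$. Therefore
$$\|z\|\le3\|z\|_1/\sqrt k.\tag{A.15}$$

**Step 7: proof of (a).** Suppose that no hyperplane strictly separates the classes. By Gordan's theorem, there is a nonzero $z\ge0$ with $\sum_iz_iy_i\tilde u_i=0$. Since $f$ is affine, $\sum_iz_iy_if(u_i)=0$. Applying (A.15) to the vector $(z_iy_i)$ gives
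$$\|z\|_1=\sum_iz_i\{1-y_if(u_i)\}\le\|z\|\,\|s\|\le3\|z\|_1\|s\|/\sqrt k.$$
Thus $\|s\|^2\ge k/9\ge cm/L^8$. By (A.13), this has probability tending to zero.

For strictly separated data, $\mathcal L_\omega<0$ everywhere and $\sup\mathcal L_\omega=0$. So there is no maximizer. ∎

### *A.3. Proof of Theorem 2*

**Step 1: the information matrix.** Let $H=\nabla^2F(\widehat h)$. Let $H_{11}$ and $\Omega$ be the $p\times p$ slope blocks of $H$ and $H^{-1}$. The properties of $\psi$ give
$$\psi''(\eta_{\widehat h}(V_j))\ge q_j(1-q_j)\{1-\min(|\widehat h^\top\tilde V_j|,1)\}.$$
Hence, for $\|h\|=L^{-2}$,
$$h^\top Hh\ge Q(h)-\frac1m\sum_jq_j^2-\Big(\frac1m\sum_jq_j\Big)^{1/2}Q(\widehat h)^{1/2}.$$
By Steps 3 and 4 of A.2, both subtracted terms are $o_p(L^{-J})$ for every $J$. Now (A.11) and (A.12) give $H\succeq\{1-o_p(1)\}M$. The slope block of $M^{-1}$ is $I$. Therefore $\Omega\preceq\{1+o_p(1)\}I$.

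The score equation for the intercept is
$$\sum_i\psi'(\eta_{\widehat h}(U_i))/\omega+\sum_j\psi'(\eta_{\widehat h}(V_j))=m.$$
Since $\psi''\le\psi'$, it follows that $\mathrm{tr}\,H_{11}\le(1+\epsilon_N)p$ on $\mathcal E$. As $\Omega\succeq H_{11}^{-1}$,
$$\mathrm{tr}\,\Omega\ge p^2/\mathrm{tr}\,H_{11}\ge p/(1+\epsilon_N).$$
Together with the upper bound, this shows that the trace norm of $\Omega-I$ is $o_p(p)$.

**Step 2: the coordinates.** Let $a_j$ be the $j$th column of $\Sigma^{-1/2}$, scaled to unit length. Then
$$\frac{m\widehat s_j^{\,2}}{(\Sigma^{-1})_{jj}}=a_j^\top\Omega a_j,\qquad Z_j=Z(a_j),\qquad Z(a)=\frac{\sqrt m\,a^\top(\delta+\widehat h_1)}{(a^\top\Omega a)^{1/2}}.$$
A bounded condition number gives $\sum_ja_ja_j^\top\preceq CI$. Consequently,
$$\frac1p\sum_j|a_j^\top\Omega a_j-1|\to_p0,\qquad \frac1p\sum_jm(a_j^\top\widehat h_1)^2\le C\|\widehat h_1\|^2/\kappa\to_p0.$$
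By (C1) and the Berry–Esseen theorem, $\sqrt m\,a^\top\delta\to_dN(0,1)$ uniformly over deterministic unit vectors $a$. For any $\varepsilon>0$, the Kolmogorov distance of $Z_j$ from $N(0,1)$ is at most
$$o(1)+\varepsilon+P(|Z_j-\sqrt m\,a_j^\top\delta|>\varepsilon).$$
The average of the last term over $j$ tends to zero. This proves the first assertion.

For Gaussian classes, $P_1=N(0,I)$ and $P_0=N(-b,I)$. By rotation invariance, $Z(a)$ has the same law for all unit $a\perp b$. The preceding argument, applied to an orthonormal basis of $b^\perp$, shows that this law converges to $N(0,1)$. Finally, $\beta_j^*=0$ implies $a_j\perp b$. ∎

### *A.4. Proof of Theorem 3*

A subset of a separable sample is separable. So it suffices to prove each nonexistence claim at the boundary value of $K$, with sample sizes rounded up, and for small $\varepsilon$.

Under RANDOM, a local sample has the same $L$ and $D$, while $\kappa$ becomes $K\kappa$. Its margin is
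$$\Delta_K=(L-D)(1-K/K_{\rm R}),$$
and $L-D\ge\Delta\ge cL$. For $K\le2K_{\rm R}=O(L)$, the local sample satisfies (C1)–(C4), and its value of $\tau$ is $O(\sqrt L)$. Theorem 1 therefore applies on both sides of $K_{\rm R}$.

In Step 4 of A.2, the exceptional event has negligible probability, apart from the complement of $\mathcal E$. The event $\mathcal E$ for the full data serves all computers. A union bound over $K=O(L)$ computers makes all local expansions hold together. The local vectors $\delta$ average to the global one, which proves (a).

Under COPY, $\kappa$, $D$ and $\widetilde\beta$ are unchanged, while $L$ and $\Delta$ both decrease by $\log K$. If $\log K\le(1-\varepsilon)\Delta$, both local values are at least $\varepsilon\Delta\ge cL$, and Theorem 1(b) applies. If $\log K=(1+\varepsilon)\Delta$ with $(1+\varepsilon)\varrho<1$, the local $L$ is at least $cL$ and the local margin is $-\varepsilon\Delta$. Then Theorem 1(a) applies. ∎

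### *A.5. Proof of Theorem 4*

**Step 1: a scalar problem.** Under the null, and under the alternatives with $g=0$, the positive instances have $W\sim N(\beta,I)$. Suppose that $\|\beta\|^2+\kappa\to v$, and put $S_i=\bar W^\top W_i$. Then $\|\bar W\|^2\to_pv$.

The negative instances and the centered positive instances are independent of $\bar W$. So the empirical laws of $S_i$ converge in probability to $N(v,v)$ in the positive class and to $N(0,v)$ in the negative class. For $S^+$ and $S^-$ with these laws, define
$$\mathcal R(H)=E\{1-H(S^+)\}^2+rE\,H(S^-)^2.$$
Pointwise minimization gives the minimizer $H_*(x)=\sigma(x-v/2-\log r)$, and
$$\mathcal R(H_*)=E\{1-H_*(S^+)\}=e(r,v).\tag{A.16}$$
This is proportional to the Bayes risk for predicting a label $Y$ from an observation $N(\sqrt vY,1)$. Adding noise cannot lower that risk, so $e(r,v)$ is nonincreasing in $v$.

**Step 2: two mixtures.** Fix $0<R_1<R$ and a real trigonometric polynomial $h$, with arbitrary real frequencies. Draw $\beta\sim N(0,R_1^2I/p)$. Compare the null
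$$\vartheta=0,\qquad g(w)=t\,h(\beta^\top w)/\sqrt m$$
with the alternative $\vartheta=t/\sqrt m$, $g=0$. With probability tending to one, $\|\beta\|\le R$ and $g\in\mathcal G$.

The confounder matrix $\mathbf W$ has the same law in both mixtures. Given $\mathbf W$,
$$\beta\sim N(\rho_N\bar W,s_N^2I/p),$$
where $\rho_N\to\rho=R_1^2/v$, $s_N^2\to s^2=R_1^2\kappa/v$ and $v=R_1^2+\kappa$.

Given $\mathbf W$, the exposure vector under the alternative is $N(y,I_N)$, with $y_i=tY_i/\sqrt m$. Under the null it is a mixture of the laws $N(x(\beta),I_N)$, with $x_i(\beta)=t\,h(\beta^\top W_i)/\sqrt m$. Put $\bar x=E\{x(\beta)\mid\mathbf W\}$.

By the usual second moment calculation (Ingster and Suslina, 2003), the $\chi^2$ divergence of the null mixture from $N(\bar x,I_N)$ is $E(e^\Xi\mid\mathbf W)-1$. Here
$$\Xi=\langle x(\beta)-\bar x,\ x(\beta')-\bar x\rangle$$
for two independent posterior draws $\beta,\beta'$. The variable $\Xi$ is bounded, because $N/m$ is bounded.

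For jointly Gaussian $Z,Z'$, we have $|\mathrm{cov}\{h(Z),h(Z')\}|\le\|h'\|_\infty^2|\mathrm{cov}(Z,Z')|$. Hence
$$E\,\Xi^2\le\frac C{m^2p^2}\sum_{i,j}E(W_i^\top W_j)^2\le\frac{C(N^2p+Np^2)}{m^2p^2}\to0.$$
So the null mixture may be replaced by $N(\bar x,I_N)$, with an error $o(1)$ in total variation.

**Step 3: the bound on power.** Let $H(x)=Eh(\rho x+s\xi)$. By Step 1 and $\max_i|\|W_i\|^2/p-1|\to_p0$,
$$\|y-\bar x\|^2\to_pt^2\mathcal R(H).$$
Let $a(\mathbf W)$ be the conditional rejection probability of a valid test under $N(\bar x,I_N)$. Then $Ea(\mathbf W)\le\gamma+o(1)$. By the Neyman–Pearson lemma, its conditional power is at most
$$\Phi\{\Phi^{-1}(a(\mathbf W))+\|y-\bar x\|\}.$$
For $d\ge0$, the map $a\mapsto\Phi\{\Phi^{-1}(a)+d\}$ is increasing and concave. The average power is therefore at most $\Phi\{t\sqrt{\mathcal R(H)}-z_\gamma\}+o(1)$. The same bound holds for the infimum over $\|\beta\|\le R$.

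Gaussian smoothing multiplies each frequency by a nonzero number, and $\rho>0$. Thus $H$ can be any real trigonometric polynomial. These are dense in $L^2$ of every finite measure on $\mathbb R$. We may therefore let $\mathcal R(H)$ approach $e(r,R_1^2+\kappa)$, and then let $R_1\uparrow R$. This proves the bound.

**Step 4: power of the proposed test.** It suffices to consider sequences of parameters with $\|\beta\|^2+\kappa\to v$. We have
$$\log\frac{f_1(w)}{f_0(w)}=\bar W^\top w-\frac{\|\bar W\|^2}2-\frac p2\log(1-1/m)-\frac{\|w-\bar W\|^2}{2(m-1)}.\tag{A.17}$$
The last two terms cancel up to $o_p(1)$, uniformly over the sample. So $\pi(W_i)=H_*(S_i)+o_p(1)$ uniformly in $i$. By (A.16),
$$\frac1m\sum_i\{Y_i-\pi(W_i)\}^2\to_pe(r,v),\qquad \frac1m\sum_iY_i\{1-\pi(W_i)\}\to_pe(r,v).\tag{A.18}$$
Under the alternative, $A_i=tY_i/\sqrt m+\varepsilon_i$ with independent standard normal errors. The statistic therefore converges to $N(t\sqrt{e(r,v)},1)$. By monotonicity of $e$, the least limiting power occurs at $v=R^2+\kappa$.

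**Step 5: validity.** Under the null, $A_i=g(W_i)+\varepsilon_i$. Divide the numerator by $\sqrt m$ and write it as $Z_g+Z_\varepsilon$ accordingly. Given $\mathbf W$, the term $Z_\varepsilon$ is centered normal with variance $e(r,v)+o_p(1)$.

Now condition on $\bar W$. Each positive instance has density $f_1$, and $m(1-\pi)f_1=n\pi f_0$. Hence $E(Z_g\mid\bar W)=0$ exactly.

Put $d=(1-1/m)^{1/2}$. Represent the positive instances as $\bar W+d\,\xi_i'$, where $\xi_i'=(\xi_i-\bar\xi)/d$ and the $\xi_i$ are independent $N(0,I_p)$. Let
$$\varphi(z)=\{g(1-\pi)\}(\bar W+dz),$$
with Hermite expansion $\varphi=\sum_k\varphi_k$. By (A.17),
$$\sum_kk\|\varphi_k\|_2^2=E\|\nabla\varphi\|^2\le C(1+\|\bar W\|^2).$$
The linear terms satisfy $\sum_i\varphi_1(\xi_i')=0$. For $i\ne j$, the pairs $(\xi_i',\xi_i)$, $(\xi_i',\xi_j)$ and $(\xi_i',\xi_j')$ have correlations $d$, $-1/(md)$ and $-1/(m-1)$. So, for $k\ge2$,
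$$\frac1mE\Big[\sum_i\{\varphi_k(\xi_i')-\varphi_k(\xi_i)\}\Big]^2\le(2-2d^k+C/m)\|\varphi_k\|_2^2\le\frac{Ck}m\|\varphi_k\|_2^2.$$
Different degrees are orthogonal. Therefore
$$\frac1{\sqrt m}\sum_i\{\varphi(\xi_i')-\varphi_0\}=\frac1{\sqrt m}\sum_i(\varphi-\varphi_0-\varphi_1)(\xi_i)+o_p(1).$$

Thus, given $\bar W$ and up to $o_p(1)$, $Z_g$ is a normalized sum of independent centered variables with bounded fourth moments. The variance of this sum is at most
$$s_g^2=\int g^2(1-\pi)^2f_1+\frac nm\int g^2\pi^2f_0.$$
The same expansion, applied to $\varphi^2$, gives a law of large numbers. With (A.18), it shows that the squared denominator divided by $m$ is $e(r,v)+s_g^2+o_p(1)$.

By Lyapunov's theorem, the conditional law of the statistic is asymptotically centered normal with variance at most one. Since $z_\gamma>0$, the rejection probability is at most $\gamma+o(1)$. The sequence $(\beta,g)$ was arbitrary, so the test is valid. ∎

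### *A.6. Proof of Proposition 1*

In case (i), (C1) follows from Borell (1974). By Klartag (2023), an isotropic log-concave vector $U$ satisfies the Poincaré inequality
$$\mathrm{var}\,f(U)\le C_PE\|\nabla f(U)\|^2,\qquad C_P\le C\log p.$$
In particular, $\mathrm{var}\|U\|^2\le4C_Pp$.

For a symmetric 3-tensor $A$, put $f(u)=\sum_{ijk}A_{ijk}u_iu_ju_k-3\sum_{ij}A_{iij}u_j$. Then $E\nabla f(U)=0$. Two applications of the Poincaré inequality give $\mathrm{var}\,f(U)\le36C_P^2\|A\|_F^2$. The covariance of $f(U)$ with the $l$th coordinate of $U$ is $\sum_{ijk}\Gamma_{lijk}A_{ijk}$. Hence $\|\Gamma\|_F^2\le36C_P^2p$, and (A.2) gives (C2).

The Poincaré inequality also gives exponential concentration of $\|U\|$ on the scale $\sqrt{C_P}$ (Gromov and Milman, 1983). So $P_1(G^c)\le\exp(-p^{1/5})$ for large $p$.

In case (ii), the conditions are rotation invariant, so we may take $U$ to have independent coordinates. Then (C1) holds, and $\|\Gamma\|_F^2+\mathrm{var}\|U\|^2=O(p)$ gives (C2). Bernstein's inequality gives the same bound on $P_1(G^c)$.

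In both cases,
$$P_0(G^c)\le\exp(p^{1/6})P_1(G^c)+P_0(D+b^\top u<-p^{1/6}).$$
By (C1), (C4) and (A.14), the last term is eventually at most $2\exp(-cp^{1/6}/L)$. Since $L$ and $\log N$ are both $p^{o(1)}$, condition (C3) follows. ∎
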